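\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\ord}{ord}
\newcommand{\casel}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Multiplicatively dependent translates]{Multiplicatively dependent translates of triples and longer tuples of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the work of Bennett, Pink and Vukusic on triples $(2,b,c)$ with three consecutive multiplicatively dependent translates to all triples $(a,b,c)$ and any three shifts. The smallest entry is bounded polynomially in the shifts, and outside explicitly described families the whole triple is bounded effectively. We also prove that an $n$-tuple with large entries has at most $n(n-1)$ multiplicatively dependent translates in a short interval, which is the correct order of magnitude. Hence the number of consecutive multiplicatively dependent $n$-tuples is bounded effectively in terms of $n$.
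\end{abstract}

\maketitle

\section{Introduction}

Integers $1<a_1<\dots<a_n$ form a \textit{multiplicatively dependent} tuple if
\[
a_1^{k_1}\cdots a_n^{k_n}=1
\]
for some integers $k_1,\dots,k_n$, not all zero. We are interested in how often the \textit{translates} $(a_1+t,\dots,a_n+t)$ of one tuple can have this property. Dubickas and Sha \cite{DS} showed that they are multiplicatively independent for all sufficiently large $t$. Small shifts were first studied by Vukusic and Ziegler \cite{VZ}. Using a theorem of Bennett \cite{Ben}, they proved that $a\le 16T^2$ whenever the pairs $(a,b)$ and $(a+T,b+T)$ are both multiplicatively dependent. For $T=1$ the only such pair is $(2,8)$, and for $T=2$ there is none \cite[Theorems 1 and 3]{VZ}.

For triples, two shifts do not bound even the smallest entry; see \cite{SS} for a recent counting result. With the three shifts $0,1,2$ there remain the two infinite families
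\begin{gather}
(2,\,8,\,2^x5^y-2),\label{eq:fam1}\\
(2,\,2^x-2,\,2^{2x}-2^{x+1}).\label{eq:fam2}
\end{gather}
By \cite[Theorem 5]{VZ}, each fixed smallest entry $a\geq3$ leads to an effectively finite set of triples. The case $a=2$ was settled by Bennett, Pink and Vukusic, who discovered \eqref{eq:fam2}.

\begin{thm}[{cf.\ \cite[Theorem 1.3]{BPV}}]\label{thm:BPV}
With at most two explicit exceptions, every triple $(2,b,c)$ whose translates by $0$, $1$ and $2$ are multiplicatively dependent belongs, up to order, to \eqref{eq:fam1} or \eqref{eq:fam2}.
\end{thm}

They asked what happens when $a$ is allowed to vary.

\begin{quest}[{cf.\ \cite[Question 1.4]{BPV}}]\label{quest}
Apart from \eqref{eq:fam1} and \eqref{eq:fam2}, are there infinitely many triples whose translates by $0$, $1$ and $2$ are multiplicatively dependent?
\end{quest}

Our first result treats all $a$ and all choices of three shifts at once.

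\begin{thm}\label{thm:triples}
There is an effectively computable absolute constant $C$ with the following property. Let $0<S<T$ and $1<a<b<c$ be integers such that $(a,b,c)$, $(a+S,b+S,c+S)$ and $(a+T,b+T,c+T)$ are multiplicatively dependent. Then
\[
a\le T^C,
\]
and at least one of the following holds:
\begin{enumerate}[(i)]
\item two of the pairs $(a,b)$, $(a+S,b+S)$, $(a+T,b+T)$ are multiplicatively dependent, and $\log b\le C(\log T)^3$;
\item $(S,T)=(1,2)$ and $(a,b,c)$ belongs to \eqref{eq:fam2};
\item $\log c\le C(\log T)^9$.
\end{enumerate}
\end{thm}

A pair as in (i) always extends to infinitely many triples, since one may take $c+t=(a+t)^x(b+t)^y$ at the remaining shift $t$. Thus \eqref{eq:fam2} is the only infinite family, for any three shifts, that does not come from a pair. The bound for $a$ is best possible apart from the value of $C$. Indeed, for $a\ge4$ put $D=a^2-a$, $T=D(D-2)/8-a$ and $S=T+1-D/2$. Then $b=a^2$ and $c=(a+T)^2-T$ satisfy $c+S=(a+S)(b+S)$, while $a>T^{1/4}$.

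For $(S,T)=(1,2)$, alternative (i) forces $(a,b)=(2,8)$. So the answer to Question~\ref{quest} is negative, in an effective form.

\begin{cor}\label{cor:consecutive}
The triples in Question~\ref{quest} have entries below an effectively computable absolute constant.
\end{cor}

One might now expect that $n$ shifts bound the smallest entry of an $n$-tuple. This already fails for $n=4$: the translates of $(X,\,X+2,\,X^2+2X,\,X^2+6X+6)$ by $0,1,2,3$ are all multiplicatively dependent. The right number of shifts turns out to be quadratic in $n$.

\begin{thm}\label{thm:tuples}
For each $n\ge2$ there is an effectively computable constant $C_n$ with the following property. If $T\geq2$ and $T^{C_n}<a_1<\dots<a_n$ are integers, then $(a_1+t,\dots,a_n+t)$ is multiplicatively dependent for at most $n(n-1)$ integers $t\in[0,T]$.
\end{thm}

Here $n(n-1)$ cannot be replaced by a number below $\lfloor n^2/4\rfloor$. To see this, let $X$ be arbitrarily large and take the entries $X+i(i+1)$ for $0\le i<m$, together with $(X+u)^2-u$ for $n-m$ integers $u\ge m^2$. For $t=u-i^2$ we have
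\[
(X+u)^2-u+t=\bigl(X+i(i+1)+t\bigr)\bigl(X+i(i-1)+t\bigr).
\]
If the numbers $u$ are multiples of $m^2$, this gives $m(n-m)$ distinct shifts. If they are $2m-1$ consecutive integers, it gives $m^2=(n+1)^2/9$ consecutive shifts.

Applying Theorem~\ref{thm:tuples} to the last $n(n-1)+1$ members of a long run of translates removes the condition on $a_1$.

\begin{cor}\label{cor:runs}
For each $n\ge2$ there is an effectively computable $K_n$ such that, for all integers $1<a_1<\dots<a_n$, some translate $(a_1+t,\dots,a_n+t)$ with $0\le t\le K_n$ is multiplicatively independent.
\end{cor}

We have not computed the constants, and our method would make them far too large for a search. The complete list of triples in Corollary~\ref{cor:consecutive} therefore remains unknown, as does the optimal bound in Theorem~\ref{thm:tuples}.

Section~\ref{sec:prelim} contains the tools that we quote and two versions of Runge's method, and Section~\ref{sec:logs} some lemmata on sums of logarithms. In Section~\ref{sec:bc} we bound $b$ and $c$ in terms of $a$ and $T$. We bound $a$, and so prove Theorem~\ref{thm:triples}, in Section~\ref{sec:triples}. Section~\ref{sec:gcd} establishes an inequality for greatest common divisors, from which Theorem~\ref{thm:tuples} is deduced in Section~\ref{sec:tuples}.

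\section{Preliminaries}\label{sec:prelim}

From now on, ``dependent'' means multiplicatively dependent. We write $\h$ for the logarithmic height of a number and for the projective logarithmic height of a polynomial.

\subsection{Results from Diophantine approximation}

\begin{thm}[{Matveev \cite[Corollary 2.3]{Mat}}]\label{thm:Matveev}
Let $\alpha_1,\dots,\alpha_n$ be positive rationals and $b_1,\dots,b_n$ integers of absolute value at most $N$, where $N\ge3$. If $\Lambda=\sum b_i\log\alpha_i\ne0$, then
\[
\log|\Lambda|\ge-c(n)\log N\prod_{i=1}^n\max\{1,\h(\alpha_i)\},
\]
with $c(n)$ effectively computable.
\end{thm}

\begin{lem}[{Roth's lemma \cite[Lemma 6.3.7]{BG}}]\label{lem:Roth}
Let $G\in\Z[X,Y]$ be non-zero, with partial degrees bounded by the positive integers $D_1,D_2$. Let $a,b\in\Q$ and $0<\sigma\le1/2$, and suppose that
\[
D_2\le\sigma D_1,\qquad \sigma\min\{D_1\h(a),D_2\h(b)\}\ge\h(G)+8D_1.
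\]
Then some partial derivative of $G$ of order $(i,j)$ with $i/D_1+j/D_2\le4\sqrt\sigma$ is non-zero at $(a,b)$.
\end{lem}

\begin{thm}[{Habegger \cite[Theorem 1]{Hab}}]\label{thm:Hab}
Let $\Phi\in\overline\Q[X,Y]$ be irreducible, with $p=\deg_X\Phi\ge1$ and $q=\deg_Y\Phi\ge1$. If $\Phi(x,y)=0$ with $x,y\in\overline\Q$, then
\[
\left|\frac{\h(x)}q-\frac{\h(y)}p\right|\le5\Bigl(\log\bigl(2^{\min\{p,q\}}(p+1)(q+1)\bigr)+\h(\Phi)\Bigr)^{1/2}\max\left\{\frac{\h(x)}q,\frac{\h(y)}p\right\}^{1/2}.
\]
\end{thm}

\subsection{Small and large objects}

We work with a parameter $H\ge2$, to be specified in each application. All implied constants are effectively computable. They are absolute, except in Section~\ref{sec:gcd}. A quantity is \textit{bounded} if it is $O(1)$. A rational number is \textit{small} if its height is $O(\log H)$. A polynomial or rational function over $\Q$ is small if it has bounded degree and small coefficients. An integer is \textit{large} if it exceeds $H^{C_0}$, where $C_0$ is an effective constant, sufficiently big in terms of the implied constants of the argument at hand.

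We write $\Ot(y)$ for a quantity of absolute value at most $H^{O(1)}y$, and $x\approx y$ if $x=\Ot(y)$ and $y=\Ot(x)$. The following remark is used constantly. A rational number with small denominator is small if it is $\Ot(1)$, and it is zero if it is $\Ot(x^{-\delta})$ with $x$ large and $\delta\gg1$.

A subvariety of $\A^n$ over $\overline\Q$ is small if its degree is bounded and its Chow form has height $O(\log H)$. We use the following standard consequences of the arithmetic B\'ezout theorem and the theory of Chow forms; see \cite{BGS,KPS}. The irreducible components of an intersection of boundedly many small varieties are small, and so is the closure of the image of a small variety under a small rational map. A small variety defined over $\Q$ is the zero set of boundedly many small polynomials.

In particular, let $P$ be a point with large integer coordinates on a small irreducible variety $V$. Then no coordinate is constant on $V$. By intersecting with conjugates repeatedly, we may replace $V$ by a small irreducible subvariety through $P$ that is defined over $\Q$.

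\subsection{Two versions of Runge's method}

Degrees, zeros and poles of functions on a curve refer to its smooth projective model. A point of this model is \textit{finite} if no coordinate has a pole there. Part (c) below is a form of Runge's theorem; compare \cite{Hab}.

\begin{lem}\label{lem:curve}
Let $n\in\{2,3\}$, and let $\Gamma\subset\A^n$ be a small irreducible curve over $\Q$ through a point $P$ with large integer coordinates $a_1<\dots<a_n$. Let $d_j$ be the degree of the coordinate function $X_j$ on $\Gamma$, and put $\eta=(\log a_1)/d_1$.
\begin{enumerate}[(a)]
\item A small polynomial that vanishes at $P$ vanishes on $\Gamma$.
\item If $\psi$ is a small rational function defined at $P$, then $\h(\psi(P))=\eta\deg(\psi|_\Gamma)+O(\sqrt{\eta\log H})$.
\item We have $d_1\le\dots\le d_n$, and the polar divisors of the $X_j$ are proportional.
\end{enumerate}
\end{lem}

\begin{proof}
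If (a) failed, $P$ would be small. In (b), if $\psi$ is constant on $\Gamma$, then its value is small. Otherwise we apply Theorem~\ref{thm:Hab} to the image of $\Gamma$ under $(X_1,\psi)$.

The inequalities in (c) follow from (b). Put $N=d_1\cdots d_n$, and choose bounded positive integers $y_j$ such that no leading terms cancel in $\psi=\sum y_jX_j^{N/d_j}$ at any pole. The polar divisor of $\psi$ is then the maximum of those of the $X_j^{N/d_j}$, each of which has degree $N$. On the other hand, $\psi(P)$ is an integer of height at most $N\eta+O(\sqrt{\eta\log H})$. Hence $\deg\psi\le N$ by (b), and these polar divisors coincide.
\end{proof}

The second version concerns an analytic hypersurface. A result of the same flavour for $S$-unit points was obtained from the Subspace Theorem by Corvaja and Zannier \cite{CZ}.

\begin{lem}\label{lem:Runge}
Let $f(x)=\sum_{i,j=1}^3M_{ij}\log(1+t_ix_j)$, with small integers $M_{ij}$ and $t_i$. Let $a<b<c$ be large integers with $c\le a^{O(1)}$, and suppose that $f$ vanishes at $\xi=(1/a,1/b,1/c)$. Then $\xi$ lies on a small irreducible variety over $\Q$ on which the rational differential form $df$ restricts to zero.
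\end{lem}

\begin{proof}
Let $V\ni\xi$ be small, irreducible, defined over $\Q$ and of dimension $d$, with $df|_V\ne0$. Starting from $\A^3$, it suffices to find a small polynomial that vanishes at $\xi$ but not on $V$.

Let $g_1,\dots,g_r$ be small polynomials with zero set $V$. Their constant terms are $\Ot(1/a)$, so $0\in V$. Choose linear forms $y=(y_1,\dots,y_d)$ with bounded integer coefficients that define a finite map $V\to\A^d$. The completed local ring $R=\Q[[x]]/I(V)\Q[[x]]$ is finite and torsion-free over $\Q[[y]]$. Let $\nu\in\Q[[y]]$ be the norm of $f$. The characteristic polynomial of $f$ shows that $\nu\in fR$.

Analytically, $\nu$ is the product of the values of $f$ on the boundedly many sheets of $V$ near the origin. As $df|_V\ne0$, we have $\nu\neq0$. Take a line through the origin on which $\nu$ is not identically zero. Above it, the sheets become branches of curves of bounded degree, and hence bounded genus. On each of these curves $df$ is a non-zero differential with boundedly many poles, all simple, so its zeros have bounded order. Therefore $\nu$ has bounded order at the origin.

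By the effective Nullstellensatz \cite{Kol}, $I(V)^e\subset(g_1,\dots,g_r)$ with $e$ bounded. Thus $\nu^e$ lies in the ideal $(f,g_1,\dots,g_r)$ of $\Q[[x]]$. Take a bounded integer $\kappa$ with $abc\le a^\kappa$, and put $N=\kappa D+1$. The space $\Q[[y]]/(\nu^e,(y)^N)$ has dimension $O(D^{d-1})$, whereas the polynomials in $y$ of degree at most $D$ form a space of dimension $\gg D^d$. So for some bounded $D$ there is such a polynomial $G\ne0$ with
\[
G\equiv u_0f+u_1g_1+\dots+u_rg_r\pmod{(x)^N},
\]
where the $u_l\in\Q[x]$ have degree less than $N$. This congruence is a linear system of bounded size with small coefficients. We may therefore take $G$ and the $u_l$ to have small integer coefficients.

The terms of degree $n$ in the difference of the two sides have coefficients of absolute value at most $H^{O(n)}$. Evaluating at $\xi$ gives $G(\xi)=\Ot(a^{-N})$. Since $(abc)^DG(\xi)$ is an integer, $G(\xi)=0$. Finally, $G$ does not vanish on $V$, because $y_1,\dots,y_d$ are algebraically independent there.
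\end{proof}

\section{Some lemmata on sums of logarithms}\label{sec:logs}

In Sections~\ref{sec:logs}--\ref{sec:triples}, the integers $a,b,c,S,T$ are as in Theorem~\ref{thm:triples}. We write $(a_1,a_2,a_3)=(a,b,c)$, and let $t_1,t_2,t_3$ be $0,S,T$ in an order that we are free to change. We put
\[
H=T\log(c+T).
\]

\begin{lem}\label{lem:Rolle}
Let $\psi(t)=\sum_jk_j\log(a_j+t)$, with integers $k_j$ not all zero.
\begin{enumerate}[(a)]
\item If $k_1+k_2+k_3=0$, then $\psi$ has at most one zero $t\geq 0$.
\item If $\psi(0)=\psi(S)=\psi(T)$, then $|\psi(T)|\ge\log a$.
\end{enumerate}
\end{lem}

\begin{proof}
The polynomial $\psi'(t)\prod_j(a_j+t)$ is non-zero of degree at most $2$, and its coefficient of $t^2$ is $K=k_1+k_2+k_3$. If $K=0$, then $\psi(\infty)=0$, and (a) follows from Rolle's theorem. In (b) the polynomial has two zeros in $(0,T)$, so we may suppose $K\ge1$. For $t\ge T$ we then have $\psi'(t)\le K/(a+t)$. Hence $\psi(t)-K\log(a+t)$ decreases to its limit $0$, and $\psi(T)\ge\log a$.
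\end{proof}

\begin{lem}\label{lem:once}
If $G\ne X$ is a non-constant polynomial, then $X+t$ and $G+t$ are dependent modulo constants for at most one $t$.
\end{lem}

\begin{proof}
Dependence means $G+t=\theta(X+t)^n$. Then $-t$ is the unique fixed point of $G$ if $n=1$, and its unique critical point if $n>1$.
\end{proof}

Let $F$ be a linear combination, with small coefficients, of the logarithms of boundedly many small polynomials with positive leading coefficients. Suppose that $F$ is non-constant and has a finite limit at infinity. Then $F-F(\infty)$ is a power series in $1/X$. Its $n$-th coefficient has absolute value at most $H^{O(n)}$, and is small if $n$ is bounded. By the method of majorants, bounds of this kind persist when we take reciprocals, compose or invert such series. If $F'$ has $p$ poles, then the order $n$ of the series is less than $p$, and
\begin{equation}\label{eq:order}
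|F(x)-F(\infty)|\approx x^{-n}\qquad\text{for large }x.
\end{equation}
Moreover, the left side of \eqref{eq:order} is strictly decreasing for large $x$.

We apply this in particular to the space
\[
U=\Bigl\{\textstyle\sum_im_i\log(X+t_i)\;:\;m_i\in\Q,\ m_1+m_2+m_3=0\Bigr\},
\]
whose elements we call small if the $m_i$ are small. By Vandermonde's determinant, a non-zero element of $U$ has order $1$ or $2$ at infinity. Those of order $2$ span a line $U_2$, and have $m_1m_2m_3\ne0$.

\begin{lem}\label{lem:two}
Let $f,g\in U$ be small and non-zero, and let $x<y$ be large integers with $|f(x)-g(y)|\le x^{-20}$. Then $y=G(x)$ and $f=g\circ G$, for a small polynomial $G$ of degree $1$ or $2$ with positive leading coefficient.
\end{lem}

\begin{proof}
Let $m$ and $n$ be the orders of $f$ and $g$. By \eqref{eq:order} we have $y^n\approx x^m$, so $n\le m$.

Suppose $n=1$. Then $g$ is invertible near infinity, and $g^{-1}\circ f$ is a Laurent series in $1/X$ whose polynomial part $G$ is small and of degree $m$. We obtain $y=G(x)+\Ot(1/x)$, whence $y=G(x)$. In particular, the leading coefficient of $G$ is positive. The derivative of $f-g\circ G$ has at most nine poles, so \eqref{eq:order} forces $f=g\circ G$.

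It remains to exclude $m=n=2$. Here $g=\theta f$ with $\theta$ small. Write $1/f=q+\rho$, where $q$ is a small quadratic polynomial and $\rho$ vanishes at infinity. The derivative of $f-1/q$ has non-zero residues and a denominator of degree at most $7$. So $f-1/q$ has order at most $6$, and $\rho=(1/q-f)q/f$ has order $1$ or $2$. The hypothesis gives
\[
q(y)-\theta q(x)=\theta\rho(x)-\rho(y)+\Ot(x^{-16}).
\]
The right side is $\Ot(1/x)$, so the left side vanishes. Hence $\theta=q(y)/q(x)>1$. But we also get $\theta=\rho(y)/\rho(x)+\Ot(x^{-14})\le1+\Ot(1/x)$, which is impossible for a small $\theta>1$.
\end{proof}

\section{Bounding $b$ and $c$ in terms of $a$}\label{sec:bc}

For each $i$, the vectors $(v_p(a_j+t_i))_{j}$, with $p$ prime, span a space of dimension at most $2$. A cross product therefore yields a primitive integer vector $k_i=(k_{i1},k_{i2},k_{i3})$ with
\begin{equation}\label{eq:rel}
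\sum_{j=1}^3k_{ij}\log(a_j+t_i)=0,\qquad k_{ij}\ll(\log(c+T))^2.
\end{equation}
We fix these vectors. As in \cite{VZ}, we eliminate the unknown logarithms and apply Theorem~\ref{thm:Matveev}. The main work concerns the case where the resulting linear form vanishes.

\begin{prop}\label{prop:bc}
Put $L=\log(a+T)$. If two of the pairs $(a+t_i,b+t_i)$ are dependent, then $\log b\ll L^3$ and $a\ll TL^9$. Otherwise $\log c\ll L^9$, or alternative (ii) of Theorem~\ref{thm:triples} holds.
\end{prop}

\begin{proof}
Put $B=\log(b+T)$. Suppose first that $b+t_i=(a+t_i)^{x_i}$ for $i=1,2$, with rational $x_i>1$. The numerators and denominators of the $x_i$ are $O(B)$, and
\[
0<|x_1\log(a+t_1)-x_2\log(a+t_2)|\le T/b.
\]
Theorem~\ref{thm:Matveev} gives $B\ll L^2\log B$, so $B\ll L^3$. Since $(a+t)^x-t$ increases with $t$ for $x>1$, we have $x_1\ne x_2$. Hence $B^{-2}\ll|x_1-x_2|\log a\ll BT/a$, and $a\ll TL^9$.

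From now on, at most one of the pairs is dependent. Then $k_{i3}k_{l3}\ne0$ for some $i\ne l$. By \eqref{eq:rel}, the non-zero number $k_{i3}k_{l3}\log((c+t_i)/(c+t_l))$ is a linear form in the logarithms of $a+t_i$, $a+t_l$, $b+t_i$ and $b+t_l$. Theorem~\ref{thm:Matveev} gives $\log(c+T)\ll L^2B^2\log\log(c+T)$, and so
\[
\log c\ll L^2B^2\log B,\qquad |k_{ij}|\le B^{O(1)},\qquad \log H\ll L+\log B.
\]
It suffices to prove that (ii) holds or that
\begin{equation}\label{eq:goal}
B\ll L^2(L+\log B)\log B,
\end{equation}
since \eqref{eq:goal} implies $B\ll L^3\log L$ and then $\log c\ll L^9$. We may clearly assume that $b$ is large.

Choose integers $\lambda_i$, not all zero, with $|\lambda_i|\le B^{O(1)}$ and $\sum\lambda_ik_{i2}=\sum\lambda_ik_{i3}=0$. Put $f_j=\sum_i\lambda_ik_{ij}\log(X+t_i)$. Then $f_2,f_3\in U$, and
\[
f_1(a)=-f_2(b)-f_3(c)=\Ot(1/b).
\]
If $f_1(a)\ne0$, then Theorem~\ref{thm:Matveev} yields \eqref{eq:goal}. So assume $f_2(b)=-f_3(c)$. As $(k_{i2},k_{i3})\neq(0,0)$ for each $i$, the functions $f_2$ and $f_3$ are not both zero, and by \eqref{eq:order} neither is. Lemma~\ref{lem:two} gives $c=G(b)$, with $G$ small of degree $n\in\{1,2\}$ and leading coefficient $\theta>0$. Put
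\[
\psi_i=(X+t_i)^{k_{i2}}(G+t_i)^{k_{i3}},\qquad\text{so that}\qquad\psi_i(b)=(a+t_i)^{-k_{i1}}.
\]

Suppose that $\psi_i$ and $\psi_l$ are independent modulo constants for some $i\neq l$. Then some product $\psi$ of their powers, with exponents of size $B^{O(1)}$, is non-constant and takes a value $\theta^N$ at infinity. By \eqref{eq:order}, $\log\psi(b)-N\log\theta$ is non-zero and $\Ot(1/b)$. It is a linear form in the logarithms of $a+t_i$, $a+t_l$ and $\theta$, so Theorem~\ref{thm:Matveev} again yields \eqref{eq:goal}.

We may thus assume that all non-constant $\psi_i$ have the same set $Z\subset\C$ of zeros and poles. No number is a root of $(X+t_i)(G+t_i)$ for all three $i$. So some $\psi_i$ is constant, say $\psi_1$, and by Lemma~\ref{lem:once} the other two are not. We have
\[
G+t_1=\theta(X+t_1)^n,\qquad\theta^{k_{13}}=(a+t_1)^{-k_{11}},\qquad k_{13}\ne0.
\]
Moreover $Z\subset\{-t_2,-t_3\}$, where $-t_2\in Z$ requires $G(-t_2)=-t_3$, and $-t_3\in Z$ requires $G(-t_3)=-t_2$.

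\casel{Case 1:} $n=1$. Here $\theta>1$, since $c>b$. As $G$ is increasing, it cannot interchange $-t_2$ and $-t_3$. So we may suppose $Z=\{-t_3\}$. Then $G+t_2=\theta(X+t_3)$ and $(t_2-t_1)/(t_3-t_1)=\theta$.

\casel{Case 2:} $n=2$. We may suppose $k_{23}\ne0$. The polynomial $G+t_2$ has two simple roots, and any root other than $-t_2$ lies in $Z$. Hence $G+t_2=\theta(X+t_2)(X+t_3)$. It follows that $Z=\{-t_3\}$ and $t_3-t_1=t_1-t_2=1/\theta$.

\medskip
In both cases $\psi_3$ is a power of $X+t_3$ and $\psi_2$ is a power of $\theta(X+t_3)$. Thus
\[
b+t_3=(a+t_3)^x,\qquad\theta(b+t_3)=(a+t_2)^y
\]
with $x,y\in\Q$. If $a+t_2$ and $a+t_3$ are independent, we take valuations of $\theta=(a+t_2)^y(a+t_3)^{-x}$ at two suitable primes. Cramer's rule gives $x\ll L\log H$, and \eqref{eq:goal} follows.

Otherwise $a+t_2$, $a+t_3$ and $\theta$ are integral powers of an integer $q>1$ that is not a perfect power. Suppose $\theta\ne1$. Then $a+t_i=q^{n_i}$ for all three $i$. The quotient $(q^{n_2}-q^{n_1})/(q^{n_3}-q^{n_1})$ is $\theta$ or $-1$, and comparing the factors prime to $q$ gives $|n_2-n_1|=|n_3-n_1|$. But then the quotient is $-q^{n_2-n_1}$, which is neither $\theta$ nor $-1$.

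So $\theta=1$, and we are in Case 2. The powers $a+t_2$ and $a+t_3$ of $q$ differ by $2$, and hence are $2$ and $4$. Therefore $a=2$, $(S,T)=(1,2)$, $b+2$ is a power of $2$ and $c+1=(b+1)^2$. This is alternative (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:triples}}\label{sec:triples}

We shall prove the following bound.

\begin{prop}\label{prop:a}
We have $a\le(T\log(c+T))^{O(1)}$.
\end{prop}

Together with Proposition~\ref{prop:bc}, it gives $a\le(TL)^{O(1)}$ in every case. Hence $a\le T^{O(1)}$ and $L\ll\log T$, and Theorem~\ref{thm:triples} follows. For the rest of this section we assume that $a$ is large, and derive a contradiction.

\subsection{The sizes of $b$ and $c$}

By \eqref{eq:rel} we have $\sum_jk_{ij}\log a_j=\Ot(1/a)$, so the matrix $(k_{ij})$ is singular. By Lemma~\ref{lem:Rolle}(b) its rank is not $1$. Its kernel is therefore a line, at distance $\Ot(1/a)$ from $(\log a,\log b,\log c)$. This line is spanned by a vector $(1,r,s)$ with $r,s$ small, and
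\begin{equation}\label{eq:rs}
\log b=r\log a+\Ot(1/a),\qquad\log c=s\log a+\Ot(1/a),\qquad1\le r\le s.
\end{equation}
Choose small integers $\lambda_i$, not all zero, with $\sum\lambda_ik_i=0$. At most one $\lambda_i$ vanishes. If one does, the other two rows agree up to sign. Put $M=(\lambda_ik_{ij})$ and $f_j=\sum_i\lambda_ik_{ij}\log(X+t_i)\in U$. Then
\begin{equation}\label{eq:F}
f_1(a)+f_2(b)+f_3(c)=0,\qquad f_1+rf_2+sf_3=0.
\end{equation}

No $f_j$ is zero. For otherwise the other two, $f_j$ and $f_l$ with $j<l$, would be non-zero and satisfy $f_l=-\tau f_j$ with $0<\tau\le1$. Then $|f_j(a_j)|\le|f_j(a_l)|$, although $|f_j|$ is strictly decreasing. Next, $c\le a^{21}$. For otherwise Lemma~\ref{lem:two} would give $f_1(a)+f_2(b)=0$, and so $f_3(c)=0$.

Let $e_j$ be the coefficient of $1/X$ in $f_j$. If $e_1\ne0$, then \eqref{eq:F} gives $b\approx a$. Suppose $e_1=0$. Then $f_1\in U_2$, so no $\lambda_i$ vanishes and $M$ has rank $2$. Hence the $f_j$ do not all lie in $U_2$, which means that $e_3=-re_2/s\ne0$. Now \eqref{eq:F} gives
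\[
a^{-2}\approx\left|e_2\Bigl(\frac1b-\frac r{sc}\Bigr)+\Ot(b^{-2})\right|.
\]
If $s>r$, we obtain $b\approx a^2$. If $s=r$, the right side is $\Ot(1/(ab))$ by \eqref{eq:rs}, and $b\approx a$. So one of the following holds:
\begin{enumerate}[(I)]
\item $b\approx a$, and $e_1\ne0$ or $r=s$;
\item $b\approx a^2$, $s>r$ and $\lambda_1\lambda_2\lambda_3\ne0$.
\end{enumerate}

\subsection{A curve through $(a,b,c)$}

Put $P=(a,b,c)$ and $\varphi_i=\prod_j(X_j+t_i)^{k_{ij}}$, so that $\varphi_i(P)=1$. For a small irreducible variety $V\ni P$, let $\mathcal M(V)$ be the space of rational $3\times3$ matrices $(N_{ij})$ with
\[
\sum_{i,j}N_{ij}\frac{dX_j}{X_j+t_i}=0\quad\text{on }V.
\]
Let $\mathcal M_0(V)$ be the subspace of matrices with zero column sums. An integer matrix lies in $\mathcal M(V)$ exactly when $\prod(X_j+t_i)^{N_{ij}}$ has trivial divisor on the normalization of the projective closure of $V$. So both spaces are defined by linear equations with bounded integer coefficients.

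By Lemma~\ref{lem:Runge}, after inverting the coordinates, there is such a $V$, defined over $\Q$, with $M\in\mathcal M_0(V)$. Its dimension is $1$ or $2$.

Suppose that $V$ is a surface. If two non-zero forms $\sum u_j(X_j)\,dX_j$ and $\sum v_j(X_j)\,dX_j$ with rational coefficients vanish on $V$, then $(u_j)$ and $(v_j)$ are proportional on $V$. In particular, they have the same support. Assume that this support is $\{1,2,3\}$ and that each $u_j/v_j$ has degree at most $1$. Then these quotients are all the same constant, since otherwise $X_2,X_3\in\Q(X_1)$ on $V$.

As no $f_j$ is zero, this remark shows that $\mathcal M_0(V)=\Q M$. So the primitive vectors $k_i$ with $\lambda_i\ne0$ are bounded. The supports of these vectors cover $\{1,2,3\}$, and the same remark shows that the corresponding forms $d\varphi_i/\varphi_i$ do not all vanish on $V$. Thus one of the equations $\varphi_i=1$ cuts out a small curve on $V$ through $P$.

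In either case we obtain a small irreducible curve $\Gamma\ni P$, defined over $\Q$, on which
\begin{equation}\label{eq:id}
\varphi_1^{\lambda_1}\varphi_2^{\lambda_2}\varphi_3^{\lambda_3}=1.
\end{equation}
We use the notation of Lemma~\ref{lem:curve}. By part (b) of that lemma, $d_2=d_1$ in case (I) and $d_2=2d_1$ in case (II), and $d_3>d_2$ implies $s>r$. By part (c), a function $\varphi_i$ without finite zeros or poles is constant, and hence equal to $1$.

The next lemma follows an argument of Bombieri, Masser and Zannier \cite{BMZ}.

\begin{lem}\label{lem:BMZ}
For each $i$ there is a bounded integer vector $k_i'\ne0$ such that $\prod_j(X_j+t_i)^{k'_{ij}}$ is constant on $\Gamma$.
\end{lem}

\begin{proof}
The divisors of the three functions $X_j+t_i$ have bounded coefficients, so it suffices to show that they are linearly dependent. If not, $\psi=\prod_j(X_j+t_i)^{n_j}$ has degree $\gg\max|n_j|$ for all integers $n_j$. For a positive integer $Q$, let $n_j$ be an integer nearest to $Qk_{ij}/\max_l|k_{il}|$. Then $\deg\psi\gg Q$, while \eqref{eq:rel} gives $\h(\psi(P))\le\sum_j\log(a_j+t_i)\ll\eta$ uniformly in $Q$. For a suitable bounded $Q$, this contradicts Lemma~\ref{lem:curve}(b).
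\end{proof}

\begin{lem}\label{lem:poly}
If $X_l$ is a polynomial in $X_j$ on $\Gamma$ for some $l\ne j$, then so is the third coordinate $W$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:once}, the relations of Lemma~\ref{lem:BMZ} involve $W$ for two shifts $t$ and $t'$. Differentiating them logarithmically, we find that $(W+t)^{-1}dW/dX_j$ and $(W+t')^{-1}dW/dX_j$ lie in $\C(X_j)$. So does their quotient, and hence so does $W$. By Lemma~\ref{lem:curve}(c), $W$ has poles only where $X_j$ has.
\end{proof}

\subsection{Finishing the proof}

Call the index $i$ \textit{paired} if two of the functions $X_j+t_i$ are dependent modulo constants on $\Gamma$. There are four cases.

\casel{Case 1:} $d_1=d_2=d_3$ and no index is paired. No entry of any $k_i'$ vanishes, so at a zero of $X_j+t_i$ at least two coordinates equal $-t_i$. Hence no two of the $\varphi_i$ share a finite zero or pole. By \eqref{eq:id}, $\lambda_i\ne0$ implies $\varphi_i=1$ on $\Gamma$, and so $\sum_jk_{ij}=0$. By Lemma~\ref{lem:Rolle}(a), two such rows are not proportional. Therefore $r=s=1$, and $b-a$ and $c-a$ are small by \eqref{eq:rs}. So the $X_j$ differ on $\Gamma$ by non-zero constants, contrary to Lemma~\ref{lem:BMZ}.

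\casel{Case 2:} $d_1=d_2=d_3$ and some index is paired. One coordinate is then a linear polynomial in another, so $\Gamma$ is a line by Lemma~\ref{lem:poly}. Linear polynomials are dependent modulo constants only if two of them have the same zero. Hence every index is paired, and by Lemma~\ref{lem:once} each pair of coordinates occurs for exactly one index.

Number the shifts so that $X_j+t_i$ and $X_l+t_i$ have a common zero $Q_i$ whenever $\{i,j,l\}=\{1,2,3\}$. Evaluating at $P$, we see that their quotient is a positive constant other than $1$. Let $R_i$ be the zero of $X_i+t_i$. The points $Q_1,Q_2,Q_3$ are distinct from each other and from $R_1,R_2,R_3$. If $\lambda_i\ne0$, then \eqref{eq:id} at $Q_i$ gives $k_{ij}+k_{il}=0$, and $\varphi_i(P)=1$ gives $k_{ii}\ne0$.

If no $\lambda_i$ vanishes, \eqref{eq:id} now forces $R_1=R_2=R_3$. At this point $(X_j+t_i)/(X_l+t_i)$ equals $(t_i-t_j)/(t_i-t_l)$. This is negative for $t_i=S$, a contradiction. If $\lambda_l=0$, then $k_i=\pm k_j$, and \eqref{eq:rel} becomes $(a_i+t)(a_j+t)=a_l+t$ for $t=t_i$ and $t=t_j$. This equation has at most one solution $t\ge0$.

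\casel{Case 3:} $d_1=d_2<d_3$. Here $s>r$, so $e_1\ne0$ by (I). Also $c>a^{1+\delta}$ with $\delta=1/(2d_1)$. Thus \eqref{eq:F} gives $b/a=\theta+\Ot(a^{-\delta})$, where $\theta=-e_2/e_1>0$.

The vectors $k_i'$ are orthogonal to $(d_1,d_2,d_3)$, and the corresponding constants in Lemma~\ref{lem:BMZ} are small. If the $k_i'$ were all proportional, we could take them equal. The three constants would then be equal too, as we see at infinity, contradicting Lemma~\ref{lem:Rolle}(b). So the span of the $k_i'$ contains $(-1,1,0)$. Evaluating at $P$, we get $(b/a)^N=\rho+\Ot(1/a)$, with $N\geq1$ bounded and $\rho$ small. Hence $\rho=\theta^N$, and $b-\theta a$ is small. It follows that $X_2-\theta X_1$ is constant on $\Gamma$. By Lemma~\ref{lem:poly}, $X_3$ is a polynomial in $X_1$, of degree $d\ge2$.

Let $A_i$ and $B_i$ be the zeros of $X_1+t_i$ and $X_2+t_i$. If $A_i\ne B_i$, then all zeros of $X_3+t_i$ lie in $\{A_i,B_i\}$, by Lemma~\ref{lem:BMZ}. Suppose that $A_i\neq B_i$ for all $i$. The three polynomials $X_3+t_i$ have at least $2d+1$ distinct zeros between them. So $d=2$, and two of them equal $u(X_1+t_i)(X_2+t_i)$ with the same constant $u$. Subtracting, we find that $X_1+X_2$ is constant, which is absurd.

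So we may suppose $A_1=B_1$. We take $z=X_1+t_1$ as coordinate, and put $W=X_3+t_1$ and $\tau_i=t_i-t_1$. Then $X_2+t_1=\theta z$ with $\theta>1$, and $A_i=-\tau_i$, $B_i=-\tau_i/\theta$. We claim that $A_2,B_2,A_3,B_3$ are distinct, and that $W$ has a zero different from these four points and from $0$.

If both $W+\tau_2$ and $W+\tau_3$ have two distinct zeros, the claim is clear, because $|A_2|\ne|B_2|$ rules out $W=uz^d$. Otherwise, say $W+\tau_2=u(z-Z)^d$ with $Z\in\{A_2,B_2\}$. Then $W+\tau_3$ has $d$ simple zeros, so $d=2$ and $Z=(A_3+B_3)/2$. The other one of $A_2,B_2$ is $\theta^{\pm1}Z$, which lies outside the closed interval between $A_3$ and $B_3$. The polynomial $W$ has two distinct zeros, neither of which is $Z$, $A_3$ or $B_3$. It remains to show that $W(0)\ne0$. If $W(0)=0$, then $\tau_2=uZ^2$ and $\tau_3=u\tau_3^2/\theta$. Hence $-\tau_2/Z=-uZ=(\theta+1)/2$, whereas $-\tau_2/Z\in\{1,\theta\}$. This proves the claim.

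Taking orders in \eqref{eq:id} at this zero of $W$ and at $z=0$, we get $\lambda_1k_{13}=\lambda_1(k_{11}+k_{12})=0$. If $\lambda_1\ne0$, then $\varphi_1=\theta^{k_{12}}\ne1$, which is false at $P$. So $\lambda_1=0$ and $k_2=\pm k_3$. By the claim and \eqref{eq:id}, $\varphi_2=\varphi_3=1$ on $\Gamma$. Hence
\[
c+t=(a+t)^x(b+t)^y\qquad(t=t_2,t_3),
\]
where $x,y\ge0$ are the orders of $W+\tau_2$ at $A_2$ and $B_2$. This is impossible, since $x+y\ge2$ makes $(a+t)^x(b+t)^y-t$ strictly increasing.

\casel{Case 4:} $d_2=2d_1$. Here (II) holds. Suppose first that some $\varphi_i$ is not constant on $\Gamma$. For each $i$, consider the matrix with $i$-th row $k_i'$ and other rows zero. These three matrices and $M$ are linearly independent elements of $\mathcal M(\Gamma)$. The vector of column sums of any element of $\mathcal M(\Gamma)$ is orthogonal to $(d_1,d_2,d_3)$. Hence $\dim\mathcal M_0(\Gamma)\ge2$.

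The columns of a bounded integer matrix in $\mathcal M_0(\Gamma)$ define functions $g_1,g_2,g_3\in U$. The associated product is constant on $\Gamma$ and equals $1$ at infinity, so $g_1(a)+g_2(b)+g_3(c)=0$. As $b\approx a^2$, we must have $g_1\in U_2$. Since $U_2$ is a line, there is a non-zero matrix of this kind with $g_1=0$. By Lemmata~\ref{lem:two} and~\ref{lem:curve}(a), $X_3$ is a polynomial in $X_2$ on $\Gamma$. By Lemma~\ref{lem:poly} so is $X_1$, contradicting $d_1<d_2$.

Thus $\varphi_i=1$ on $\Gamma$ for all $i$. So $(1,r,s)$ is proportional to $(d_1,d_2,d_3)$, and $r=2$. The vector $(-2,1,0)$ is then a small rational combination of the $k_i$, and \eqref{eq:rel} gives $\log(b/a^2)=\beta/a+\Ot(a^{-2})$ with $\beta$ small. Hence $b-a^2-\beta a$ is small. Put $z=X_1+\beta/2$, $W=X_3+\beta/2$ and $\tau_i=t_i-\beta/2$. On $\Gamma$ we have $X_2+\beta/2=z^2+\gamma$ for some $\gamma\in\Q$. By Lemma~\ref{lem:poly}, $W$ is a polynomial in $z$ of degree $s\ge3$, and it is monic by \eqref{eq:rs}.

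If $k_{i3}=0$, then $z^2+\gamma+\tau_i=(z+\tau_i)^2$, so $\tau_i=\gamma=0$. For the other indices,
\[
W+\tau_i=(z+\tau_i)^{x_i}(z^2+\gamma+\tau_i)^{y_i},\qquad x_i+2y_i=s,
\]
with $x_i,y_i\in\Q$, and therefore
\[
\log\frac{W+\tau_i}{z^s}=\frac{x_i\tau_i}z+\frac{2y_i(\gamma+\tau_i)-x_i\tau_i^2}{2z^2}+\frac{x_i\tau_i^3}{3z^3}+\cdots.
\]
The first two coefficients do not depend on $i$. We may suppose $\tau_2\tau_3\ne0$. Put $p=x_i\tau_i$. If $p=0$, then $c+t=(b+t)^{s/2}$ for $t=t_2,t_3$, which is impossible. So $p\ne0$, and twice the second coefficient is
\[
(s-p)\tau_i+(s\gamma-p)-p\gamma/\tau_i.
\]
If $\gamma\ne0$, this takes one value at three distinct $\tau_i$, which is absurd. So $\gamma=0$, and then $p=s$. The third coefficient is now $s\tau_i^2/3$. Comparing it for $i=2,3$, we obtain $\tau_2+\tau_3=1$ if $s=3$, and $\tau_2+\tau_3=0$ if $s>3$.

For $i=2,3$, the polynomial $z^2+\tau_i$ has a simple root other than $-\tau_i$. So $y_i$ is a non-negative integer, and $x_i=s/\tau_i$ is an integer not exceeding $s$. It can be negative only if $z+\tau_i$ divides $z^2+\tau_i$. Hence $\tau_i\ge1$ or $\tau_i=-1$. We may thus suppose $\tau_3=-1$, so that $W-1=(z+1)^s$. If $s=3$, then $\tau_2=2$ and $x_2=3/2$ is not an integer. If $s>3$, then $\tau_2=1$ and $W+1=(z+1)^s$, again a contradiction.

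\medskip
This proves Proposition~\ref{prop:a}, and with it Theorem~\ref{thm:triples}.

\section{An inequality for greatest common divisors}\label{sec:gcd}

For integers $A,B>1$ put
\[
\gamma(A,B)=\sup_{u,v\in\Z_{\ge1}}\frac{(\log\gcd(A^u,B^v))^2}{\log A^u\,\log B^v}.
\]
This number lies in $[0,1]$. It is $0$ for coprime pairs and $1$ for dependent pairs.

\begin{prop}\label{prop:gcd}
Given $m\ge1$ and $0<\varepsilon<1$, there is an effectively computable $C=C(m,\varepsilon)$ with the following property. If $T\ge2$ and $T^C<a<b$ are integers, and $\mathcal T$ is a set of at most $m$ integers in $[0,T]$, then
\[
\sum_{t\in\mathcal T}\gamma(a+t,b+t)<2+\varepsilon.
\]
\end{prop}

In this section $H=T$, and implied constants may depend on $m$ and $\varepsilon$. Assume that $a$ is large and that the sum is at least $2+\varepsilon$. Discard the $t$ whose term is below $\varepsilon/(4m)$. For the others, we can choose positive integers $u_t,v_t$ such that the numbers
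\[
g_t=\log\gcd\bigl((a+t)^{u_t},(b+t)^{v_t}\bigr),\qquad\alpha_t=\frac{g_t}{u_t\log a},\qquad\beta_t=\frac{g_t}{v_t\log b}
\]
satisfy $\alpha_t\beta_t\gg1$ and $E:=\sum_t\alpha_t\beta_t\ge2+\varepsilon/2$. As $\alpha_t,\beta_t\le2$, we also have $\alpha_t,\beta_t\gg1$.

\subsection{An auxiliary polynomial}

We first show that $(a,b)$ lies on a small curve. The method is that of the Thue--Siegel principle \cite{Bom}; see \cite{AMZ} for a related use of Thue's method.

To each prime $p$ assign a shift $t(p)$ that maximizes $\ord_p(b+t)$. Define $w_p$ by
\[
w_pg_t=\min\{u_t\ord_p(a+t),\,v_t\ord_p(b+t)\}\log p,\qquad t=t(p).
\]
For $t=t(p)$ and all $i,j\ge0$ we then have
\begin{equation}\label{eq:val}
\ord_p\bigl((a+t)^i(b+t)^j\bigr)\log p\ge w_p(i\alpha_t\log a+j\beta_t\log b).
\end{equation}
If $t\ne t(p)$, then $p^{\ord_p(b+t)}$ divides $t-t(p)$. So the primes not assigned to $t$ contribute at most $v_tm\log T$ to $g_t$, and
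\begin{equation}\label{eq:mass}
0.99\le\sum_{t(p)=t}w_p\le1.
\end{equation}

Define $\kappa>0$ by $\kappa^2E=8/9$, so that $\kappa E>4/3$. Let $\Delta=D\log b$ for a positive integer $D$. We seek a non-zero $G\in\Z[X,Y]$, composed of monomials $X^iY^j$ with $i\log a+j\log b\le\Delta$, whose Taylor expansion at each point $(-t,-t)$ has no term of order $(i,j)$ with
\[
i\alpha_t\log a+j\beta_t\log b<\kappa\alpha_t\beta_t\Delta.
\]
There are at least $N=\Delta^2/(2\log a\log b)$ unknowns. The conditions at $t$ correspond to the lattice points in a triangle of area $\kappa^2\alpha_t\beta_tN$, both of whose legs are $\gg D$. So there are $(8/9+O(1/D))N$ conditions in all, and we fix a bounded $D$ for which this is at most $0.9N$. The conditions are linear equations with integer coefficients of absolute value at most $(2T)^{\Delta/\log a}$. Siegel's lemma therefore provides a $G$ with coefficients of absolute value at most $T^{O(\Delta/\log a)}$.

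Let $G_1=\partial_X^i\partial_Y^jG/(i!\,j!)$, where $i\log a+j\log b\le\Delta/(20m)$. If the integer $G_1(a,b)$ were non-zero, then \eqref{eq:val} and \eqref{eq:mass} would give
\[
\log|G_1(a,b)|\ge\sum_t\Bigl(0.99\,\kappa\alpha_t\beta_t\Delta-\frac\Delta{10m}\Bigr)>1.2\,\Delta.
\]
But $\log|G_1(a,b)|\le\Delta+O(\Delta\log T/\log a)$. Hence $G_1(a,b)=0$.

Put $D_1=\lceil\Delta/\log a\rceil$ and $D_2=D$. We have shown that all derivatives of $G$ with $i/D_1+j/D_2\le1/(40m)$ vanish at $(a,b)$. For $\sigma=(200m)^{-2}$, the second hypothesis of Lemma~\ref{lem:Roth} holds because $a$ is large, while the conclusion fails. So $D_1<D_2/\sigma$. Thus $G$ is small, and $P=(a,b)$ lies on a small irreducible plane curve $\Gamma$ defined over $\Q$.

\subsection{Counting zeros on the curve}

Let $d_1\le d_2$ be the degrees of $X$ and $Y$ on $\Gamma$, and let $\eta$ be as in Lemma~\ref{lem:curve}. Since $\log b\ll\log a$, both $u_t/v_t$ and $v_t/u_t$ are bounded. The product $\alpha_t\beta_t$ depends only on the ratio $u_t/v_t$. If this ratio changes by a factor at most $1+\delta$, then so does the product. We may therefore take $u_t$ and $v_t$ bounded, while keeping $E\ge2+\varepsilon/4$.

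Put $z_t=\sum_Q\min\{u_t\ord_Q(X+t),\,v_t\ord_Q(Y+t)\}$, where $Q$ runs over the finite points. The function $\psi=(X+t)^{u_t}/(Y+t)^{v_t}$ has degree $\max\{u_td_1,v_td_2\}-z_t$, by Lemma~\ref{lem:curve}(c). Also
\[
\h(\psi(P))=\max\{u_t\log(a+t),\,v_t\log(b+t)\}-g_t.
\]
Lemma~\ref{lem:curve}(b) gives $g_t=\eta z_t+O(\sqrt{\eta\log T})$, and hence
\begin{equation}\label{eq:z}
\sum_t\frac{z_t^2}{u_tv_t}>2d_1d_2.
\end{equation}

By Lemma~\ref{lem:curve}(c), $\Gamma$ has an equation $\Phi=0$ that is monic of degree $d_1$ in $Y$, with roots $Y=O(|X|^{d_2/d_1})$ as $X\to\infty$. So every monomial $X^iY^j$ of $\Phi$ satisfies $id_1+jd_2\le d_1d_2$. Writing $\Phi_X=\partial\Phi/\partial X$, we conclude that
\[
W=(Y-X)^{d_1}\Phi_X
\]
is a non-zero function on $\Gamma$ of degree less than $2d_1d_2$.

Fix $t$, and write $u=u_t$, $v=v_t$. Let $Y_1,\dots,Y_{d_1}$ be the roots of $\Phi$ as Puiseux series in $X+t$. Put $\rho_k=\ord(Y_k+t)\ge0$, where $\ord(X+t)=1$. Then $z_t=\sum_k\min\{u,v\rho_k\}$, and therefore
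\[
\frac{z_t^2}{uv}\le\sum_{k,l}\min\{\rho_k,\rho_l\}.
\]
We claim that $\ord W(X,Y_k)\ge\sum_l\min\{\rho_k,\rho_l\}$ for each $k$. Indeed, $\ord(Y_k-X)\ge\min\{1,\rho_k\}$, which suffices if $\rho_k\le1$. If $\rho_k>1$, we use in addition that
\[
\Phi_X(X,Y_k)=-Y_k'\prod_{l\ne k}(Y_k-Y_l)
\]
has order at least $\sum_l\min\{\rho_k,\rho_l\}-1$.

Thus $W$ has at least $z_t^2/(u_tv_t)$ zeros above $X=-t$, counted with multiplicity. Summing over $t$ contradicts \eqref{eq:z}, and Proposition~\ref{prop:gcd} is proved.

\section{Proof of Theorem~\ref{thm:tuples}}\label{sec:tuples}

It remains to show that a multiplicative relation, however many entries it involves, can be detected on pairs.

\begin{lem}\label{lem:pairs}
If the integers $A_1,\dots,A_n>1$ are dependent, then $\sum_{j<l}\gamma(A_j,A_l)\ge1$.
\end{lem}

\begin{proof}
There are disjoint non-empty sets $J,J'$ and positive integers $u_j$ such that
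\[
N:=\prod_{j\in J}A_j^{u_j}=\prod_{l\in J'}A_l^{u_l}.
\]
We have $\min\{x,y\}\ge xy/v$ whenever $0\le x,y\le v$ and $v>0$. Applying this with $v=v_p(N)$, we see that $N$ divides the product of the numbers $\gcd(A_j^{u_j},A_l^{u_l})$ over $(j,l)\in J\times J'$. By the Cauchy--Schwarz inequality,
\[
\log N\le\sum_{J\times J'}\bigl(\gamma(A_j,A_l)\log A_j^{u_j}\log A_l^{u_l}\bigr)^{1/2}\le\Bigl(\sum_{J\times J'}\gamma(A_j,A_l)\Bigr)^{1/2}\log N.\qedhere
\]
\end{proof}

Let $m=n(n-1)+1$, and take $C_n=C(m,n^{-2})$ from Proposition~\ref{prop:gcd}. Suppose that $a_1>T^{C_n}$, and that $(a_1+t,\dots,a_n+t)$ is dependent for all $t$ in a set $\mathcal T$ of $m$ integers in $[0,T]$. Then Lemma~\ref{lem:pairs} and Proposition~\ref{prop:gcd} give
\[
m\le\sum_{j<l}\ \sum_{t\in\mathcal T}\gamma(a_j+t,a_l+t)<\binom n2\bigl(2+n^{-2}\bigr)<m.
\]
This contradiction proves Theorem~\ref{thm:tuples}.

\begin{thebibliography}{99}

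\bibitem{AMZ} F.~Amoroso, D.~Masser, and U.~Zannier. Bounded height in pencils of finitely generated subgroups. {\em Duke Math. J.}, 166:2599--2642, 2017.

\bibitem{Ben} M.~A. Bennett. Differences between perfect powers. {\em Canad. Math. Bull.}, 51:337--347, 2008.

\bibitem{BPV} M.~A. Bennett, I.~Pink, and I.~Vukusic. More on consecutive multiplicatively dependent triples of integers. arXiv:2411.12009, 2024.

\bibitem{Bom} E.~Bombieri. On the Thue--Siegel--Dyson theorem. {\em Acta Math.}, 148:255--296, 1982.

\bibitem{BG} E.~Bombieri and W.~Gubler. {\em Heights in Diophantine Geometry}. Cambridge University Press, 2006.

\bibitem{BMZ} E.~Bombieri, D.~Masser, and U.~Zannier. Intersecting a curve with algebraic subgroups of multiplicative groups. {\em Internat. Math. Res. Notices}, 1999(20):1119--1140, 1999.

\bibitem{BGS} J.-B. Bost, H.~Gillet, and C.~Soul\'e. Heights of projective varieties and positive Green forms. {\em J. Amer. Math. Soc.}, 7:903--1027, 1994.

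\bibitem{CZ} P.~Corvaja and U.~Zannier. $S$-unit points on analytic hypersurfaces. {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 38:76--92, 2005.

\bibitem{DS} A.~Dubickas and M.~Sha. Multiplicative dependence of the translations of algebraic numbers. {\em Rev. Mat. Iberoam.}, 34:1789--1808, 2018.

\bibitem{Hab} P.~Habegger. Quasi-equivalence of heights and Runge's theorem. In {\em Number Theory -- Diophantine Problems, Uniform Distribution and Applications}. Springer, 2017. arXiv:1608.04206.

\bibitem{Kol} J.~Koll\'ar. Sharp effective Nullstellensatz. {\em J. Amer. Math. Soc.}, 1:963--975, 1988.

\bibitem{KPS} T.~Krick, L.~M. Pardo, and M.~Sombra. Sharp estimates for the arithmetic Nullstellensatz. {\em Duke Math. J.}, 109:521--598, 2001.

\bibitem{Mat} E.~M. Matveev. An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers. II. {\em Izv. Math.}, 64:1217--1269, 2000.

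\bibitem{SS} I.~E. Shparlinski and N.~Sleiman. Counting consecutive multiplicatively dependent triples. arXiv:2609.29408, 2026.

\bibitem{VZ} I.~Vukusic and V.~Ziegler. Consecutive tuples of multiplicatively dependent integers. {\em J. Number Theory}, doi:10.1016/j.jnt.2021.07.021. arXiv:2103.08542.

\end{thebibliography}

\end{document}
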